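\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cp}{\mathbb{C}^+_{-1/2}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cN}{\mathcal{N}^{\,\gamma}_{w,\alpha}}

\begin{document}

\title{\sc Complex Angular Momentum for Nonlocal Potentials:\\ a Proof by the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bros, De Micheli and Viano on the
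\textsl{partial scattering amplitude} $T(\lambda,k)$ of a nonlocal potential.
The theorem states that $T$ is a quotient $\Theta/\sigma$ of holomorphic
functions of the angular momentum $\lambda$ and the momentum $k$, that it
decreases exponentially in a sector of the $\lambda$--plane uniformly in $k$,
and that the partial wave series admits a Watson resummation. We obtain the
required bounds on the free Green function, in a dilation--invariant norm,
from one Wronskian identity and the maximum principle. We then write $\Theta$
as a difference of two scalar determinants. The proof covers a slightly larger
class of potentials and, for $k>0$, a sector with three times the slope.
\end{abstract}

\section{Introduction}

In Regge's theory of potential scattering \cite{Regge}, the partial amplitudes
$T_\ell(k)$ are the values at the integers of one meromorphic function of the
complex angular momentum (CAM) $\lambda$. A single moving pole then accounts for
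a whole family of resonances, and Watson's resummation displays its contribution
to the total amplitude. For a local potential and $k>0$, such poles are confined
to the upper half--plane. Exchange forces between composite particles lead,
however, to nonlocal potentials, which depend on the angular momentum and escape
Regge's argument.

The CAM theory of these potentials was established by Bros, De Micheli and Viano
\cite{BDV}. Their main result (Theorems 4.5, 4.13 and 5.1 of that paper) is the
representation $T=\Theta/\sigma$, with bounds which justify the resummation.
The difficulty is to control the free Green function for large complex
$\lambda$, uniformly for $k$ in a cut half--plane. In \cite{BDV} this is done
pointwise. The Green function is written as a Froissart--Gribov integral of a
Legendre function, then as a double integral, whose cycle is rotated in $\C^2$
and followed onto a second sheet. Another contour deformation controls the
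Bessel function. The numerator $\Theta$ is built from Smithies' series of
operator--valued minors. We know of no other proof.

Our starting point is that pointwise bounds are not needed. The weight which
defines the class of potentials dominates $R^2$, so it suffices to bound the
free solution $u$ and the Green function $G$ in the norms $\|u/R\|$ and
$\|R^{-1}GR^{-1}\|$ of $L^2(0,\infty)$. These are precisely the norms that the
centrifugal term produces in the Wronskian identity. That identity evaluates the
first norm for $k>0$ and bounds the second in a quadrant of the $k$--plane.
Since $G(-k)-G(k)$ has rank one, the maximum principle carries the bounds to all
other values of $k$. The same rank--one operator yields $\Theta$. We use no
integral representation of Bessel or Green functions, no asymptotics for large
order, and no Fredholm minors.

The ingredients have a history. The Wronskian identity is the one used to locate
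poles in \cite{Regge} and in \cite[Lemma 4.10]{BDV}. Bounds on $R^{-1}GR^{-1}$
which are uniform in the energy go back to Kato and Yajima \cite{KY}; real
inverse--square potentials are treated in \cite{BPST}. For complex order, the
numerical range of the Bessel operator was found in \cite{BDG} and a limiting
absorption principle was proved in \cite{DR}. At fixed real energy, Daud\'e and
Nicoleau \cite[Appendix A]{DN} estimate the Green kernel for complex angular
momentum; our formula \eqref{exact} is a case of the Weber--Schafheitlin
integral that they use. Expressing the $S$--matrix by Fredholm determinants is
an idea of Jost and Pais \cite{JP}, extended to nonlocal potentials in
\cite{WB}. The quadratic factor in the proof of Proposition \ref{pro:G} is a
classical device, familiar from \cite{Newman}.

The plan is the following. Section \ref{se:frame} recalls the framework of
\cite{BDV}, and Section \ref{se:bounds} proves the two bounds. Meromorphy and
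decrease of $T$ are obtained in Section \ref{se:T}, and the Watson resummation
in Section \ref{se:watson}. Appendix \ref{app:bessel} lists the textbook
formulae on Bessel functions that we use. Appendix \ref{app:det} does the same
for determinants and draws two consequences.

\section{A review of the framework: potentials, Green function and partial
scattering amplitude}
\label{se:frame}

\textbf{Notation.} The numbers $\alpha,\gamma>0$ are fixed. We always write
\[
\nu=\lambda+\tfrac12=s+\rmi\tau ,
\]
and $\Cp$ is the half--plane $s>0$. The norm of $L^2(0,\infty)$ is $\|\cdot\|$.
We use the \textsl{bilinear} pairing $\langle x,y\rangle=\int_0^\infty xy\,\rmd R$
and put $(x\otimes y)f=x\langle y,f\rangle$. Let $C_c$ be the space of
continuous functions with compact support in $(0,\infty)$. The
\textsl{matrix elements} of a function $x$ and of a kernel $K$ are the numbers
$\langle f_1,x\rangle$ and $\langle f_1,Kf_2\rangle$, where $f_j\in C_c$ and
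$\|f_j\|=1$. The suprema of their moduli are $\|x\|$ and the operator norm
$\|K\|$.

\textbf{Domains.} For $\delta>0$, let
\begin{gather*}
\Pi_\alpha=\{|\arg k|<\pi,\ \Imag k>-\alpha\},\qquad
\Omega_\alpha=\{|\arg k|<\pi,\ |\Imag k|<\alpha\},\\
\Lambda^{(\delta)}_\gamma=\{\lambda:\ s>\delta,\ 3\pi|\tau|<\gamma s\},\qquad
D^{(\delta)}_{\gamma,\alpha}=\Lambda^{(\delta)}_\gamma\times\Omega_\alpha .
\end{gather*}
The closures $\overline\Pi_\alpha$ and $\overline\Omega_\alpha$ contain the two
edges of the cut, regarded as distinct, and the origin, where we set $\arg k=0$.

\textbf{The class $\cN$.} Let $w$ be continuous on $(0,\infty)$ with
$w(R)\geqslant R^2$, and put
\begin{equation}\label{m}
m(R)=w(R)^{1/2}e^{\alpha R}\geqslant Re^{\alpha R}.
\end{equation}
A measurable kernel $V(\lambda;R,R')$ belongs to $\cN$ if it is holomorphic in
$\lambda\in\Cp$ for a.e. $(R,R')$, real and symmetric for real $\lambda$, and
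\begin{equation}\label{class}
|V(\lambda;R,R')|\leqslant V_*(R,R')\,e^{-\gamma\Real\lambda},\qquad
\iint \bigl[m(R)V_*(R,R')m(R')\bigr]^2\rmd R\,\rmd R'<\infty .
\end{equation}
The classes of \cite{BDV} correspond to
$w=R^{1-\varepsilon}(1+R)^{1+2\varepsilon}$, $\varepsilon>0$, which is indeed
larger than $R^2$. There, reality and symmetry are assumed at the integers and
extended by Carlson's theorem. We need them only in Section \ref{se:watson}.

\textbf{Free solutions.} The operator
$D_{\lambda,k}=\partial_R^2+k^2-\lambda(\lambda+1)R^{-2}$ annihilates
\[
u(k;R)=\sqrt{\pi R/2}\;J_\nu(kR),\qquad h(k;R)=\sqrt{\pi R/2}\;H^{(1)}_\nu(kR).
\]
Since $uh'-u'h=\rmi$, the kernel
\[
G(k;R,R')=-\rmi\,u\bigl(k;\min(R,R')\bigr)\,h\bigl(k;\max(R,R')\bigr)
\]
satisfies $D_{\lambda,k}Gf=f$ for $f\in C_c$. These functions are entire in
$(\lambda,\log k)$, and \eqref{circuit} gives
\begin{equation}\label{jump}
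u(ke^{\pm\rmi\pi})=e^{\pm\rmi\pi\nu}u(k),\qquad
G(ke^{\rmi\pi})=G(k)+2\rmi\,u(k)\otimes u(k).
\end{equation}

\textbf{The amplitude.} Let $g\in\C$ be the coupling constant. In \cite{BDV},
the kernel $L=VG$ acts on $L^2(m^2\rmd R)$, the function $\sigma$ is the
modified Fredholm determinant of $1-gL$, and
$T=-g\langle u,(1-gL)^{-1}Vu\rangle$. (The function $kRj_\lambda(kR)$ used there
equals $\sqrt k\,u$.) Multiplication by $m$ maps that space unitarily onto
$L^2(0,\infty)$. With
\[
W=mVm,\qquad K=m^{-1}Gm^{-1},\qquad \varphi=u/m ,
\]
and with $d(A)=\det_2(1-A)$ as in Appendix \ref{app:det}, the definitions become
\begin{equation}\label{def}
\sigma(\lambda,k;g)=d(gWK),\qquad
T(\lambda,k;g)=-g\,\langle\varphi,(1-gWK)^{-1}W\varphi\rangle .
\end{equation}
By \eqref{class} and dominated convergence, $W(\lambda)$ is continuous in the
Hilbert--Schmidt norm and has holomorphic matrix elements. Moreover
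\begin{equation}\label{W}
\|W(\lambda)\|_\HS\leqslant Ce^{-\gamma s}.
\end{equation}
It remains to bound $\varphi$ and $K$.

\section{Bounds on the free solution and on the Green function in complex
$\boldsymbol{(\lambda,k)}$--space}
\label{se:bounds}

We apply the three--lines theorem in the variable $\log k$. It states that if
$\Phi$ is holomorphic and bounded for $0\leqslant\pm\arg k\leqslant\pi$, with
$|\Phi|\leqslant M_0$ on $\arg k=0$ and $|\Phi|\leqslant M_1$ on
$\arg k=\pm\pi$, then
\[
|\Phi(k)|\leqslant M_0^{1-t}M_1^{t},\qquad t=|\arg k|/\pi .
\]
Our functions $\Phi$ will be matrix elements at fixed $\lambda$. They are
bounded by property (P2) of Appendix \ref{app:bessel}, and the dependence of
this preliminary bound on $\lambda$ plays no role.

\begin{lemma}[Wronskian identity]\label{lem:wr}
Let $D_{\lambda,k}\psi=f\in C_c$, where $\psi$ is a multiple of $u$ near $R=0$.
Then, for every $X>0$,
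\begin{equation}\label{wr}
\Imag(\overline\psi\psi')(X)=\int_0^X\Bigl[\Bigl(\frac{2s\tau}{R^2}
-\Imag k^2\Bigr)|\psi|^2+\Imag(\overline\psi f)\Bigr]\rmd R .
\end{equation}
\end{lemma}

\begin{proof}
Since $\Imag[\lambda(\lambda+1)]=2s\tau$, the integrand is
$\Imag(\overline\psi\psi'')$, the derivative of $\Imag(\overline\psi\psi')$.
Near the origin, (P1) gives $\overline\psi\psi'=O(R^{2s})$ and
$|\psi/R|^2=O(R^{2s-1})$.
\end{proof}

\subsection{The vector $\boldsymbol{u/R}$}

\begin{proposition}\label{pro:u}
For $k>0$ and $\tau\neq0$,
\begin{equation}\label{exact}
\|u/R\|^2=\frac{\sinh\pi\tau}{4s\tau}.
\end{equation}
For all $\lambda\in\Cp$ and $|\arg k|\leqslant\pi$,
\begin{equation}\label{ubound}
\bigl\|e^{-|\Imag k|R}\,u/R\bigr\|^2\leqslant s^{-1}e^{(\pi+2|\arg k|)|\tau|}.
\end{equation}
\end{proposition}

\begin{proof}
Take $k>0$, $\psi=u$ and $f=0$ in \eqref{wr}, and let $X\to\infty$. By (P1), the
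left side is $-\Imag(\overline{\cos\omega}\,\sin\omega)+o(1)$, where
$\Imag\omega=-\pi\tau/2$. Its limit is therefore $\frac12\sinh\pi\tau$, which
proves \eqref{exact}.

Call $M_0^2$ the right side of \eqref{exact}, so that
$M_0^2\leqslant s^{-1}e^{\pi|\tau|}$. A matrix element of $e^{\pm\rmi kR}u/R$
has modulus at most $M_0$ on $\arg k=0$. By \eqref{jump}, it has modulus at most
$e^{\pi|\tau|}M_0$ on $\arg k=\pm\pi$. The three--lines theorem bounds it by
$e^{|\tau\arg k|}M_0$ in between. This gives \eqref{ubound} for $\tau\ne0$, and
the case $\tau=0$ follows by continuity of the matrix elements.
\end{proof}

\subsection{The operator $\boldsymbol{R^{-1}GR^{-1}}$}

\begin{proposition}\label{pro:G}
For $0\leqslant\arg k\leqslant\pi$ and $0<r<s$,
\begin{equation}\label{Gbound}
\|R^{-1}GR^{-1}\|\leqslant\frac{e^{\pi(|\tau|+r)}}{r(s-r)} .
\end{equation}
\end{proposition}

\begin{proof}
Fix unit vectors $f_1,f_2\in C_c$. Put $\psi=G(f_2/R)$ and
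$\Phi(\lambda,k)=\langle f_1,\psi/R\rangle$.

(i) \textsl{One quadrant.} Suppose that $\tau\neq0$, $\Imag k>0$ and
$\tau\Real k\leqslant0$. The function $\psi$ is a multiple of $u$ near $0$ and
of $h$ near $\infty$. Hence \eqref{wr} applies, and its left side tends to zero
as $X\to\infty$. The numbers $2s\tau$ and $-\Imag k^2$ do not have opposite
signs, so
\[
2s|\tau|\,\|\psi/R\|^2\leqslant|\langle\overline\psi/R,f_2\rangle|
\leqslant\|\psi/R\| .
\]
Thus $2s|\tau|\,|\Phi|\leqslant1$ in this quadrant. By continuity, the same
holds on the real half--axis which borders it.

(ii) \textsl{The half--plane.} By \eqref{jump} and \eqref{exact}, for $k>0$,
\[
2s|\tau|\,\bigl|\Phi(\lambda,ke^{\rmi\pi})-\Phi(\lambda,k)\bigr|
\leqslant\sinh\pi|\tau| .
\]
On both real half--axes we therefore have
\begin{equation}\label{half}
2s|\tau|\,|\Phi(\lambda,k)|\leqslant1+\sinh\pi|\tau|\leqslant e^{\pi|\tau|}.
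\end{equation}
The three--lines theorem extends \eqref{half} to
$0\leqslant\arg k\leqslant\pi$. For $\tau=0$ the inequality is trivial.

(iii) \textsl{Removal of the factor $\tau$.} At fixed $k$, apply the maximum
principle in the disc $|\zeta|\leqslant1$ to
\[
\bigl(1-2\rmi\tau\zeta/r-\zeta^2\bigr)\,\Phi(\lambda+r\zeta,k).
\]
On $|\zeta|=1$ the first factor has modulus $2|\Imag(\lambda+r\zeta)|/r$. By
\eqref{half} at the point $\lambda+r\zeta$, the product is bounded there by the
right side of \eqref{Gbound}. Its value at $\zeta=0$ is $\Phi(\lambda,k)$.
\end{proof}

\begin{corollary}\label{cor}
Let $s\geqslant\delta>0$, and let $E=s^{-1}e^{(\pi+2|\arg k|)|\tau|}$. Then
\[
\|\varphi\|^2\leqslant E\quad(k\in\overline\Omega_\alpha),\qquad
\|K\|\leqslant C_\delta E\quad(k\in\overline\Pi_\alpha).
\]
The matrix elements of $\varphi$ and $K$ are continuous in
$\Cp\times\overline\Pi_\alpha$ and holomorphic in $\Cp\times\Pi_\alpha$.
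\end{corollary}

\begin{proof}
The first bound follows from \eqref{m} and \eqref{ubound}. For
$0\leqslant\arg k\leqslant\pi$, the second follows from \eqref{m} and
\eqref{Gbound} with $r=\delta/2$. For $-\pi\leqslant\arg k<0$, use
$K(k)=K(ke^{\rmi\pi})-2\rmi\varphi\otimes\varphi$. The regularity statement is
clear for $k\ne0$. By (P2), the matrix elements have limits as $k\to0$, which
define $\varphi$ and $K$ at $k=0$ and obey the same bounds. These bounds and
Cauchy's inequality give equicontinuity in $\lambda$, hence joint continuity at
$k=0$.
\end{proof}

\begin{remark}
Our objects are those of \cite{BDV}. There, $G$ is defined by continuation in
$k$ of the Carlsonian interpolation of the kernels $G_\ell$ at $\arg k=\pi/2$.
On that ray, step (i) and \eqref{Gbound} show that our matrix elements are
bounded in $\Real\lambda\geqslant0$, so the two definitions agree by Carlson's
theorem. Also, the operator product $WK$ is given by the composition of kernels.
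This follows from Fubini's theorem, because by (P1) and (P2) the function
$K(\cdot,R')$ is square integrable, locally uniformly in $R'$.
\end{remark}

\section{Meromorphy and decrease properties of the amplitude
$\boldsymbol{T(\lambda,k;g)}$}
\label{se:T}

By \eqref{W} and Corollary \ref{cor}, $WK$ is a Hilbert--Schmidt operator. Thus
\eqref{def} defines $\sigma$ for $k\in\overline\Pi_\alpha$, and it defines $T$
when $k\in\overline\Omega_\alpha$ and $\sigma\neq0$. Put
\[
M(\lambda,k)=s^{-1}\exp\bigl[(\pi+2|\arg k|)|\tau|-\gamma s\bigr].
\]
The following statement contains Theorems 4.5 and 4.13 of \cite{BDV}.

\begin{theorem}\label{th:main}
Let $V\in\cN$.
\begin{itemize}
\item[\rm(i)] The function $\sigma$ is holomorphic in
$\Cp\times\Pi_\alpha\times\C$ and continuous in
$\Cp\times\overline\Pi_\alpha\times\C$. For fixed $g$ and $\delta$, the product
$s(\sigma-1)$ is bounded in
$\overline\Lambda^{(\delta)}_\gamma\times\overline\Pi_\alpha$.
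\item[\rm(ii)] One has $T=\Theta/\sigma$, where $\Theta$ is holomorphic in
$\Cp\times\Omega_\alpha\times\C$ and continuous in
$\Cp\times\overline\Omega_\alpha\times\C$. For fixed $g$ and $\delta$, the
function $\Theta$ is bounded in $\overline D^{(\delta)}_{\gamma,\alpha}$.
\item[\rm(iii)] For every $g$, the function $T$ is meromorphic in
$\Cp\times\Omega_\alpha$ and holomorphic where $\sigma\ne0$. There is a constant
$c\geqslant1$ such that, for $s\geqslant1$ and $k\in\overline\Omega_\alpha$,
\begin{equation}\label{Tbound}
cM(\lambda,k)\leqslant1\quad\Longrightarrow\quad
\sigma\neq0\ \text{ and }\ |T|\leqslant cM(\lambda,k).
\end{equation}
In particular, let $\delta_0=c$ and $0<\gamma'\leqslant\gamma$. Then $\sigma$
has no zero in $\overline D^{(\delta_0)}_{\gamma',\alpha}$, and in that set
\[
|T(\lambda,k;g)|\leqslant e^{-(\gamma-\gamma')\Real\lambda}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
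For $k\in\overline\Omega_\alpha$, define
\begin{equation}\label{theta}
\widetilde\sigma=e^{-2\rmi g\langle\varphi,W\varphi\rangle}\,
d\bigl(gW[K+2\rmi\varphi\otimes\varphi]\bigr),\qquad
\Theta=\frac{\widetilde\sigma-\sigma}{2\rmi}.
\end{equation}
Where $\sigma\neq0$, Lemma \ref{lem:rank} with $A=gWK$, $x=2\rmi gW\varphi$ and
$y=\varphi$ gives
\begin{equation}\label{S}
\widetilde\sigma=\sigma\,(1+2\rmi T),
\end{equation}
that is, $T=\Theta/\sigma$. The continuity and holomorphy of $\sigma$ and
$\Theta$ follow from Corollary \ref{cor} and Lemma \ref{lem:hol}.

Fix $g$. For $s\geqslant\delta$, \eqref{W} and Corollary \ref{cor} give
\begin{equation}\label{small}
\|gWK\|_\HS\leqslant c_\delta M\quad(k\in\overline\Pi_\alpha),\qquad
\|gW\|_\HS\|\varphi\|^2\leqslant c_\delta M\quad(k\in\overline\Omega_\alpha).
\end{equation}
In $\overline\Lambda^{(\delta)}_\gamma$ we have $M\leqslant1/s$. Since $d$ is
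Lipschitz on bounded sets and $d(0)=1$, the bounds in (i) and (ii) follow. In
particular $\sigma$ does not vanish identically in $\lambda$ for any $(k,g)$, so
$T$ is meromorphic.

Let $c=\max(1,2c_1)$. If $s\geqslant1$ and $cM\leqslant1$, then
$\|gWK\|\leqslant\frac12$. Hence $1-gWK$ has an inverse of norm at most $2$, and
\eqref{Tbound} follows from \eqref{def} and \eqref{small}. Finally, in
$\overline D^{(\delta_0)}_{\gamma',\alpha}$ we have
$cM\leqslant e^{-(\gamma-\gamma')s}\leqslant1$.
\end{proof}

\begin{remark}
Integer angular momenta need no separate theory. For $\lambda=\ell$, the kernels
$G$ and $u\otimes u$ are entire in $k$. Hence $\sigma$ and $\Theta$ take the
same values on both edges of the cut and are holomorphic across it. Moreover
$\sigma\to1$ as $k\to\rmi\infty$. Indeed, the matrix elements of $K$ tend to
zero by (P2), and the approximation in the proof of Lemma \ref{lem:hol} is
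uniform in $k$. Thus $T_\ell$ is meromorphic in the whole strip
$|\Imag k|<\alpha$.
\end{remark}

\section{Watson resummation of the partial wave series}
\label{se:watson}

Fix $k>0$ and a real $g$, and consider the meromorphic function
$a(\lambda)=T(\lambda,k;g)/k$. For real $\lambda$, the function $u$ is real and
$\overline h=2u-h$. The complex conjugate of the kernel $K$ is therefore
\begin{equation}\label{conj}
\overline K=K+2\rmi\varphi\otimes\varphi .
\end{equation}
As $W$ is real, \eqref{theta} gives $|\widetilde\sigma|=|\sigma|$, and \eqref{S}
becomes the unitarity relation $|1+2\rmi T|=1$. Consequently $a$ has no real
pole.

The total scattering amplitude is
$F=\sum_\ell(2\ell+1)a_\ell P_\ell(\cos\theta)$. The physical partial wave
$a_\ell$ equals $a(\ell)$ by definition when $\sigma(\ell,k;g)\ne0$. The
remaining case is treated in Subsection \ref{se:spurious}.

\begin{theorem}\label{th:watson}
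Let $V\in\cN$, $0<\theta\leqslant\pi$, $0<\delta<\frac12$ and
$0<\gamma'<3\gamma$. Then $a$ has finitely many poles
$\lambda_1,\dots,\lambda_N$ in $\overline\Lambda^{(\delta)}_{\gamma'}$. Let
$\Gamma$ be the boundary of this sector, oriented so that the sector lies on its
right, and suppose that no pole lies on $\Gamma$. Put
\[
I(\lambda)=\frac{(2\lambda+1)\,a(\lambda)\,P_\lambda(-\cos\theta)}{\sin\pi\lambda}.
\]
Then, with absolute convergence,
\begin{equation}\label{watson}
\sum_{\ell=0}^\infty(2\ell+1)\,a(\ell)\,P_\ell(\cos\theta)
=\frac{\rmi}{2}\int_\Gamma I(\lambda)\,\rmd\lambda
-\pi\sum_{n=1}^N\operatorname*{Res}_{\lambda=\lambda_n}I(\lambda).
\end{equation}
At a simple pole the residue is
$\rho_nP_{\lambda_n}(-\cos\theta)/\sin\pi\lambda_n$, where $\rho_n$ is the
residue of $(2\lambda+1)a(\lambda)$.
\end{theorem}

\begin{proof}
Since $\arg k=0$, we have $M\leqslant s^{-1}e^{-(\gamma-\gamma'/3)s}$ in the
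closed sector. By \eqref{Tbound}, $a$ is holomorphic and exponentially
decreasing there outside a compact set. Its poles are therefore finite in
number.

For $\theta<\pi$, the Mehler--Dirichlet formula \cite[14.12.1]{DLMF} reads
\[
P_\lambda(-\cos\theta)=\frac{\sqrt2}{\pi}\int_0^{\pi-\theta}
\frac{\cos\nu t}{\sqrt{\cos t+\cos\theta}}\,\rmd t ,
\]
and $P_\lambda(1)=1$. Thus $P_\lambda(-\cos\theta)$ is entire in $\lambda$ and
bounded by $C_\theta e^{\pi|\tau|}$. Its quotient by $\sin\pi\lambda$ is then
uniformly bounded on $\Gamma$ and on the lines $s=1,2,\dots$, which stay at a
positive distance from the integers.

Apply the residue theorem to $I$ in the part $s<j$ of the sector, and let the
integer $j$ tend to infinity. The side $s=j$ contributes $o(1)$, and the residue
at $\lambda=\ell$ is $\pi^{-1}(2\ell+1)a(\ell)P_\ell(\cos\theta)$. This proves
\eqref{watson}.
\end{proof}

\subsection{Complement on bound states embedded in the continuum}
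\label{se:spurious}

In general, the physical partial wave is
$a_\ell=-gk^{-1}\langle\varphi,x_\ell\rangle$, where $x_\ell$ is any solution at
$\lambda=\ell$ of
\begin{equation}\label{LS}
(1-A)x=W\varphi,\qquad A=gWK .
\end{equation}
The Watson formula of \cite[Theorem 5.1]{BDV} is written for the generic case of
first--order poles. We check that the left side of \eqref{watson} is then $F$,
even if $\sigma$ vanishes at an integer.

\begin{proposition}\label{pro:spurious}
The number $a_\ell$ is well defined for every $\ell$. It equals $a(\ell)$
whenever $\|(1-A(\lambda))^{-1}\|=O(|\lambda-\ell|^{-1})$ as $\lambda\to\ell$.
\end{proposition}

\begin{proof}
Let $x=Ax$ at $\lambda=\ell$. Then
$\langle\overline{Kx},x\rangle=g\langle\overline{Kx},WKx\rangle$ is real. By
\eqref{conj} and the symmetry of $K$, its imaginary part is
$|\langle\varphi,x\rangle|^2$. Hence $\langle\varphi,x\rangle=0$, and $a_\ell$
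does not depend on the solution chosen. If $y$ solves the transposed equation
$y=gKWy$, then $Wy=AWy$, and so $\langle y,W\varphi\rangle=0$. By the Fredholm
alternative, a solution $x_\ell$ exists.

Cauchy's inequality for the matrix elements shows that $W$, $K$ and $\varphi$
are locally Lipschitz in $\lambda$, in norm. For $\lambda\neq\ell$ near $\ell$,
the solution of \eqref{LS} therefore satisfies
\[
x(\lambda)-x_\ell=(1-A(\lambda))^{-1}\,O(|\lambda-\ell|)=O(1).
\]
Any weak limit point of $x(\lambda)$ solves \eqref{LS} at $\lambda=\ell$. Hence
$a(\lambda)\to a_\ell$.
\end{proof}

\begin{remark}
Without any genericity assumption, $F$ is the right side of \eqref{watson} plus
the finite sum $\sum(2\ell+1)[a_\ell-a(\ell)]P_\ell(\cos\theta)$ over the
integer zeros of $\sigma$. This sum can be non--zero.

To see it, take $g=1$ and a smooth bump $\chi\geqslant0$. Choose its support so
that $u$ does not vanish on it at $\lambda=\ell$, and so short that
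$\langle\chi,D_{\ell,k}\chi\rangle<0$. Let $f=D_{\ell,k}\chi$ and
$V=\eta(\lambda)f\otimes f$. The function
$b=\langle f,u\rangle=(\lambda-\ell)(\lambda+\ell+1)\langle\chi,u/R^2\rangle$
has a simple zero at $\ell$, so $a_\ell=0$. For real $\lambda$ we have
$\langle f,Gf\rangle=p-\rmi b^2$, with $p$ real and
$p(\ell)=\langle f,\chi\rangle\neq0$. Therefore
$T=-\eta b^2/(1-\eta p+\rmi\eta b^2)$. Now take
$\eta=e^{-\gamma\lambda}q\bigl(1/(\lambda+1)\bigr)$, where the real quadratic
polynomial $q$ is chosen so that $1-\eta p=O(|\lambda-\ell|^3)$. Then $V\in\cN$
and $a(\ell)=\rmi/k\neq a_\ell$.
\end{remark}

\appendix

\section{Bessel and Hankel functions of fixed order}
\label{app:bessel}

The following formulae are in
\cite[\S\S10.2, 10.4--10.7, 10.11, 10.17]{DLMF}. The solutions $J_\nu$ and
$H_\nu=H^{(1)}_\nu$ of Bessel's equation are entire in $(\nu,\log z)$, and
$J_\nu H_\nu'-J_\nu'H_\nu=2\rmi/(\pi z)$. Both satisfy
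$\mathcal C_\nu'=(\nu/z)\mathcal C_\nu-\mathcal C_{\nu+1}$. For real $\nu$ and
$z>0$, one has $J_\nu=\Real H_\nu$. Moreover
\begin{equation}\label{circuit}
J_\nu(ze^{\pm\rmi\pi})=e^{\pm\rmi\pi\nu}J_\nu(z),\qquad
H_\nu(ze^{\rmi\pi})=e^{-\rmi\pi\nu}\bigl[H_\nu(z)-2J_\nu(z)\bigr].
\end{equation}
Let $\nu$ be \textsl{fixed}, with $s>0$. As $z\to0$ with
$|\arg z|\leqslant\pi$,
\[
J_\nu(z)\sim\frac{(z/2)^\nu}{\Gamma(\nu+1)},\qquad
H_\nu(z)\sim\frac{\Gamma(\nu)}{\rmi\pi}\,(z/2)^{-\nu}.
\]
As $z\to\infty$, with $\omega=z-\pi\nu/2-\pi/4$,
\begin{align*}
\sqrt{\pi z/2}\;J_\nu(z)&=\cos\omega+O\bigl(e^{|\Imag z|}/|z|\bigr)
&&(|\arg z|\leqslant\pi/2),\\
\sqrt{\pi z/2}\;H_\nu(z)&=e^{\rmi\omega}\bigl[1+O(1/|z|)\bigr]
&&(0\leqslant\arg z\leqslant\pi).
\end{align*}
Putting $z=kR$, and using \eqref{circuit} for the other values of $\arg z$, we
read off two properties. In both, $\lambda$ is fixed and
$|\arg k|\leqslant\pi$.

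\begin{itemize}
\item[(P1)] \textsl{Fixed $k\neq0$.} As $R\to0$, $u=O(R^{s+1/2})$ and
$u'=O(R^{s-1/2})$. As $R\to\infty$, $h=O(1+e^{-R\Imag k})$. If $\Imag k>0$, then
$h$ and $h'$ decrease exponentially. If $k>0$, then
$u=k^{-1/2}\cos\omega+o(1)$ and $u'=-k^{1/2}\sin\omega+o(1)$.
\item[(P2)] \textsl{Uniformly for $R,R'$ in a compact subset of $(0,\infty)$.}
The function $e^{-|\Imag k|R}u$ is bounded in $k$. For
$0\leqslant\arg k\leqslant\pi$, one has $|G|\leqslant C/(1+|k|)$. As $k\to0$,
\[
u\to0,\qquad G\to-\frac{\sqrt{RR'}}{2\nu}
\Bigl(\frac{\min(R,R')}{\max(R,R')}\Bigr)^{\nu}.
\]
\end{itemize}

\section{Continuity and holomorphy of modified Fredholm determinants}
\label{app:det}

For a Hilbert--Schmidt operator $A$, let $d(A)=\det_2(1-A)$ be the modified
Fredholm determinant of Carleman and Smithies \cite{Smithies}. We use three
standard facts \cite[Chapter 9]{Simon}:
\begin{itemize}
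\item[(D1)] if $A$ has finite rank, then $d(A)=e^{\Tr A}\det(1-A)$;
\item[(D2)] $d$ is Lipschitz on bounded sets, for the Hilbert--Schmidt norm;
\item[(D3)] $d(A)\neq0$ if and only if $1-A$ is invertible.
\end{itemize}

\begin{lemma}\label{lem:rank}
If $d(A)\neq0$ and $x,y\in L^2$, then
\[
d(A+x\otimes y)=d(A)\,e^{\langle y,x\rangle}
\bigl[1-\langle y,(1-A)^{-1}x\rangle\bigr].
\]
\end{lemma}

\begin{proof}
For $A$ of finite rank, use (D1) and the factorization
$1-A-x\otimes y=(1-A)\bigl[1-((1-A)^{-1}x)\otimes y\bigr]$. The general case
follows by approximation, using (D2).
\end{proof}

\begin{lemma}\label{lem:hol}
Let $W$, $K$ and $\varphi$ depend on a parameter in a locally compact space.
Suppose that $W$ is continuous in the Hilbert--Schmidt norm, and that $K$ and
$\varphi$ are locally bounded in norm and have continuous matrix elements. Then
$d(WK)$ and $\langle\varphi,W\varphi\rangle$ are continuous. They are
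holomorphic on any open set of complex parameters where the matrix elements of
$W$, $K$ and $\varphi$ are holomorphic.
\end{lemma}

\begin{proof}
Choose an orthonormal basis of real functions in $C_c$. Let $E_n$ be the
projection on the first $n$ of them, and put $W_n=E_nWE_n$. The continuous
functions $\|W-W_n\|_\HS$ decrease to zero, hence locally uniformly by Dini's
theorem. In view of (D2), $d(W_nK)$ and $\langle\varphi,W_n\varphi\rangle$
converge locally uniformly to $d(WK)$ and $\langle\varphi,W\varphi\rangle$. By
(D1), these approximants are entire functions of finitely many matrix elements.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDV} J. Bros, E. De Micheli and G. A. Viano, \emph{Nonlocal potentials
and complex angular momentum theory}, Ann. Henri Poincar\'e \textbf{11} (2010),
659--764. Statements are numbered here as in the preprint arXiv:0912.2902.

\bibitem{BDG} L. Bruneau, J. Derezi\'nski and V. Georgescu, \emph{Homogeneous
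Schr\"odinger operators on half-line}, Ann. Henri Poincar\'e \textbf{12} (2011),
547--590; arXiv:0911.5569.

\bibitem{BPST} N. Burq, F. Planchon, J. G. Stalker and A. S. Tahvildar-Zadeh,
\emph{Strichartz estimates for the wave and Schr\"odinger equations with
potentials of critical decay}, Indiana Univ. Math. J. \textbf{53} (2004),
1665--1680.

\bibitem{DN} T. Daud\'e and F. Nicoleau, \emph{Local inverse scattering at a
fixed energy for radial Schr\"odinger operators and localization of the Regge
poles}, Ann. Henri Poincar\'e \textbf{17} (2016), 2849--2904; arXiv:1502.02276.

\bibitem{DR} J. Derezi\'nski and S. Richard, \emph{On Schr\"odinger operators
with inverse square potentials on the half-line}, Ann. Henri Poincar\'e
\textbf{18} (2017), 869--928; arXiv:1604.03340.

\bibitem{JP} R. Jost and A. Pais, \emph{On the scattering of a particle by a
static potential}, Phys. Rev. \textbf{82} (1951), 840--851.

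\bibitem{KY} T. Kato and K. Yajima, \emph{Some examples of smooth operators and
the associated smoothing effect}, Rev. Math. Phys. \textbf{1} (1989), 481--496.

\bibitem{Newman} D. J. Newman, \emph{Simple analytic proof of the prime number
theorem}, Amer. Math. Monthly \textbf{87} (1980), 693--696.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions},
\texttt{https://dlmf.nist.gov}.

\bibitem{Regge} T. Regge, \emph{Introduction to complex orbital momenta}, Nuovo
Cimento \textbf{14} (1959), 951--976.

\bibitem{Simon} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed.,
American Mathematical Society, Providence, 2005.

\bibitem{Smithies} F. Smithies, \emph{The Fredholm theory of integral
equations}, Duke Math. J. \textbf{8} (1941), 107--130.

\bibitem{WB} C. S. Warke and R. K. Bhaduri, \emph{On the Jost function of a
non-local potential}, Nucl. Phys. A \textbf{162} (1971), 289--294.

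\end{thebibliography}

\end{document}
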